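# KMS Dirichlet forms and uniform spectral gaps for quantum Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the KMS symmetric Gibbs sampler, with creation and annihilation operators as jumps, of $n$ harmonically trapped particles in $\mathbb R^3$ with Coulomb interaction and no cutoff. For arbitrary couplings we prove that its generator has discrete spectrum and a positive spectral gap. For charges of either sign and any bounded size, in the mean-field scaling, we prove that at every temperature the gap is bounded below uniformly in $n$. The proofs combine Kato smoothing, a Leibniz rule for approximate KMS conditions and a Bogoliubov approximation of the Dirichlet form.

## 1. Introduction and outline of the results

A quantum Gibbs sampler is a Markovian semigroup, KMS symmetric with respect to a Gibbs state, whose generator is built from the real time evolution of some jump operators (see [CKG, DLL]). Its rate of relaxation is the spectral gap of a noncommutative Dirichlet form. For spin systems with mean-field interactions, gap estimates are available at high temperature (see [Be]) and, at all noncritical temperatures, for the Davies generator of the Heisenberg model [BBL].

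Much less is known for interacting particles in the continuum. Becker, Rouzé and Salzmann extended the construction to unbounded Hamiltonians [BRS1] and applied it to trapped Coulomb gases and molecules [BRS2, BRS3]. They obtain a positive gap after the interaction is replaced by a finite rank truncation, and a gap uniform in $n$ when, in addition, the pair couplings are small multiples of $n^{-2}$. Without truncation they treat bounded Lipschitz potentials with couplings that are small multiples of $n^{-3/2}$, and they note that this gives no bound for the Coulomb potential. For that potential, even the positivity of the gap at fixed $n$ was left open.

For classical Langevin dynamics, uniform gaps of Coulomb gases are studied in [BM, GLNW, Ro]. For regular classical interactions it is known that convexity of the mean-field energy can replace smallness (see [CRW, CNZ, Wa]).

In this work we treat the sampler of [BRS2], with Gaussian filter, for the untruncated Coulomb potential in dimension three. We prove that the gap is positive for all couplings (Theorem 3.2). We then prove that it is uniform in $n$ for the couplings $q_jq_k/n$ of arbitrary bounded charges, at every temperature (Theorem 6.3). As in [BRS2], the particles are distinguishable. Our lower bound comes from compactness arguments and is not explicit.

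In Section 2 we show that the time integral of the Coulomb force on one particle is a bounded operator, uniformly in $n$. The tool is Kato smoothing, used for Coulomb mean-field limits in [FKS]. Coercivity of the form then follows from an estimate of [CZ].

In Section 3 we pass from approximate KMS conditions for positions and momenta to those for all compact one-particle operators, and deduce Theorem 3.2. Leibniz rules for the Dirichlet forms of spin systems appear in [CR].

The remaining sections regard the generator as a Hamiltonian on the Hilbert–Schmidt space and follow the scheme used for mean-field Bose gases in [Se, LNSS]. In Section 4 we prove that vectors of small energy condense on the square root of a Hartree state. In Section 5 we linearize the form around this condensate. In Section 6 we prove that the linearized form is nondegenerate and conclude. The Appendix contains the proof of Markovianity and a known result on quadratic Hamiltonians.

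## 2. Coulomb dynamics and its Dirichlet form

Let $\mathfrak h=L^2(\mathbb R^3)$, $h_0=-\Delta+|x|^2$, $w(x)=|x|^{-1}$ and $w_{jk}=w(x_j-x_k)$. On $\mathcal H=\mathfrak h^{\otimes n}$ consider
$$H=H_0+W,\qquad H_0=\sum_jh_{0,j},\qquad W=\sum_{j<k}\alpha_{jk}w_{jk},$$
where $\alpha$ is a real symmetric matrix with zero diagonal. We assume throughout that
$$|\alpha_{jk}|\le\kappa/n,\tag{2.1}$$
which is no restriction for a single system. By Hardy's inequality, $D(H)=D(H_0)$ and $\pm W\le\frac12H_0+Cn$. Fix $\beta>0$ and a filter width $m_0>0$, and set $\rho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$ and $b=\beta/4$. Constants $c,C$ may depend on $\beta,\kappa,m_0$, but never on $n$ or $\alpha$.

The Hilbert–Schmidt space of $\mathcal H$ is $\mathcal K=\mathfrak k^{\otimes n}$, where $\mathfrak k$ is that of $\mathfrak h$. For $\xi\in\mathcal K$ write $X^+\xi=X\xi$, $X^-\xi=\xi X$ and
$$L=H^+-H^-,\qquad \xi_s=e^{-isL}\xi,\qquad \Lambda_j=(h_{0,j}^++h_{0,j}^-)^{1/2}.$$
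We denote by $\tau_t$ the conjugation by $e^{itH}$ on $\mathcal H$ and by $e^{itL}$ on $\mathcal K$, so that $\tau_t(X^\pm)=\tau_t(X)^\pm$. The six components of $x_j$ and $-i\nabla_j$ are called the *coordinates* of particle $j$.

### 2.1. Smoothing and commutator estimates

**Lemma 2.1.** *Let $R$ be a coordinate of particle $j$ and $R^0(t)=e^{itH_0}Re^{-itH_0}$.*

*i) On $D(h_{0,j}^{1/2})$ we have $\tau_t(R)=R^0(t)+B(t)$ with $\|B(t)\|\le C(1+|t|)$. In particular $\|\Lambda_je^{itL}\Lambda_j^{-1}\|\le C(1+|t|)$.*

*ii) Let $Y$ be bounded and self-adjoint on $\mathcal K$. Suppose that, for each pair $k\neq l$, it lies within distance $\eta$ of an operator acting trivially on the factors $k,l$. Then $\|[B(t)^\pm,Y]\|\le Ce^{C|t|}\eta$.*

*iii) If $K$ is a compact operator on $\mathfrak h$, acting on particle $j$, then $\|\tau_t(K)-K\|\to0$ as $t\to0$, uniformly in $n,\alpha,j$.*

*Proof.* For i) and ii) we may replace $w$ in $W$ by $(|x|^2+\sigma)^{-1/2}$, which is bounded by $w$ and has gradient bounded by $w^2$. Indeed, as $\sigma\to0$ the unitary groups converge strongly, and the estimates pass to weak limit points of $B(t)$. We let operators act on $\mathcal K$ from the left; the right action is treated by taking adjoints.

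i) In dimension three, $\int_{\mathbb R}\|we^{it\Delta}\psi\|^2dt\le C\|\psi\|^2$ (see [KY]). The lens transform $t=\frac12\tan2s$ identifies this integral with $\int_{-\pi/4}^{\pi/4}\|we^{-ish_0}\psi\|^2ds$.

Given $k\ne l$, let $W'$ be the sum of the terms of $W$ involving $k$ or $l$. The absolute values of their couplings add up to at most $2\kappa$. Under $H'=H-W'$ the relative coordinate of $k,l$ is a free oscillator. By Duhamel's formula, if $i\dot\zeta=H'\zeta+f$ on $[0,T]$, with $T\le\pi/4$, then
$$\|\zeta\|_{L^\infty}+\|w_{kl}\zeta\|_{L^2}\le C\big(\|\zeta(0)\|+\|f\|_{L^1}\big).\tag{2.2}$$
Let $\psi(s)=e^{-isH}\psi$ with $\|\psi\|=1$, and $M=\max_{k\neq l}\|w_{kl}\psi\|_{L^2}$. Then (2.2) gives $M\le C+C\sqrt T M$. Taking $T$ small and iterating, we obtain
$$\int_{-t}^t\|w_{kl}\psi(s)\|^2ds\le C(1+t),\qquad t\ge0.\tag{2.3}$$
For an annihilation operator $a=(x+\partial)/\sqrt2$ of particle $j$,
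$$\tau_t(a)=e^{-2it}a-\frac i{\sqrt2}\int_0^te^{-2i(t-s)}\tau_s(\partial W)\,ds.\tag{2.4}$$
Since $|\partial W|\le\sum_k|\alpha_{jk}|w_{jk}^2$, the Cauchy–Schwarz inequality and (2.3) prove i).

ii) Let $E_{kl}$ be the partial expectation in the oscillator ground states of the left variables of $k,l$. Set $Y_s=e^{-isH}Ye^{isH}$ and $Z_s=Y_s-E_{kl}(Y_s)$. As $E_{kl}$ commutes with conjugation by $e^{isH'}$, the vector $\zeta=Z_s\psi(s)$ solves $i\dot\zeta=H'\zeta+f$ with
$$f=[W',Y_s]\psi+Z_sW'\psi-E_{kl}([W',Y_s])\psi.$$
Let $M$ now be the supremum of the left side of (2.2) over all pairs and all unit vectors $\psi$. It is finite because the potential is regularized, and $\|Z_s\|\le M$ on $[0,T]$.

In the commutator with a term of $W'$, we may replace $Y_s$ by the operator $Z_s$ of the corresponding pair. By (2.3), the first two terms of $f$ then have $L^2$ norm at most $CM$. So does the third, because multiplication by $w(\cdot-x)$ maps the ground state into a bounded subset of $\mathfrak h$.

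Hence $M\le C\eta+C\sqrt TM$, and $M\le C\eta$ for small $T$. Iteration gives the bound $Ce^{C|t|}\eta$ on $[-|t|,|t|]$. We conclude by (2.4) and, for the pair $j,k$, the estimate
$$|\langle\psi',[\partial w_{jk},Y_s]\psi\rangle|\le\|w_{jk}\psi'\|\|w_{jk}Z_s\psi\|+\|w_{jk}Z_s\psi'\|\|w_{jk}\psi\|.$$

iii) For a matrix unit $K$ of the Hermite basis, $[H,K]$ is uniformly bounded by Hardy's inequality. The general case follows by density. ∎

### 2.2. Coercivity of the Dirichlet form

Let $g_m(s)=m\pi^{-1/2}e^{-m^2s^2}$. For a function $F$ on $\mathbb R$ of at most exponential growth, $F^m(z)=\int g_m(s-z)F(s)\,ds$ is entire. We write $X^m(z)$ when $F(s)=\tau_s(X)$. On $\mathcal F=\bigcap_jD(\Lambda_j)$ define
$$D_R(t)\xi=R^{m_0}(t+ib)\,\xi-\xi\,R^{m_0}(t-ib),\qquad
\mathcal E[\xi]=\sum_R\int_{\mathbb R}\frac{\|D_R(t)\xi\|^2}{\beta\cosh(2\pi t/\beta)}\,dt,$$
where $R$ runs over all $6n$ coordinates. The sum is unchanged if coordinates are replaced by creation and annihilation operators. Thus $\mathcal E$ is the form of the coherent sampler of [BRS2, Section 3.1], with filter $\exp(-\nu^2/4m_0^2-\beta\nu/4)$, for the untruncated Hamiltonian. Clearly $\mathcal E[\rho^{1/2}]=0$ and $\mathcal E[\xi^*]=\mathcal E[\xi]$.

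We also use $\mathcal E_j[\xi]=\sum_R\int_0^1\|D_R(t)\xi\|^2dt$, summed over the coordinates of particle $j$ only. Since $\|D_R(t)\xi_s\|=\|D_R(t+s)\xi\|$,
$$\sum_j\mathcal E_j[\xi_s]\le Ce^{C|s|}\mathcal E[\xi].\tag{2.5}$$

**Proposition 2.2** (Coercivity). *For $\xi\in\mathcal F$,*
$$\|\Lambda_j\xi\|^2\le C\big(\mathcal E_j[\xi]+\|\xi\|^2\big),\qquad \mathcal E[\xi]\le C\sum_j\|\Lambda_j\xi\|^2.$$

*Proof.* By Lemma 2.1 i), $D_R(t)$ differs from its value at $\alpha=0$ by an operator of norm at most $C(1+|t|)$. So we may assume $\alpha=0$, and the upper bound is clear. With $\lambda=e^{\beta/2}$, each mode contributes a fixed multiple of
$$\|\lambda a\xi-\lambda^{-1}\xi a\|^2+\|\lambda^{-1}a^*\xi-\lambda\xi a^*\|^2.$$
As in [CZ, Corollary 3.2], subtract $\|[a,\xi]\|^2+\|[a^*,\xi]\|^2$. The mixed terms cancel, and what remains is
$$(\lambda-\lambda^{-1})^2\big(\|a\xi\|^2+\|\xi a^*\|^2\big)-2(1-\lambda^{-2})\|\xi\|^2.\qquad∎$$

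## 3. Irreducibility and discreteness of the spectrum

The next lemma is needed in two settings. Here and below, the index of a sequence is suppressed.

**(A)** We are given a sequence of systems $(n,\alpha)$, particles $j$ and unit vectors $\xi\in\mathcal F$. We put $\pi_{\pm,s}=\tau_s$.

**(B)** There is one particle, with Hamiltonian $h_0+U$, where $U$ is real and $U,\nabla U$ are bounded. Its evolution is $\tau_s$, and $\phi$ is the square root of its Gibbs state. With a formal variable satisfying $\varepsilon^2=0$, we put
$$\xi=\phi+\varepsilon u,\qquad\pi_{\pm,s}(X)=\tau_s(X)+i\varepsilon[\Theta_\pm(s),\tau_s(X)].$$
Here $u\in\mathfrak k$, and $\Theta_\pm:\mathbb R\to B(\mathfrak h)$ are norm continuous and grow at most exponentially. We regard these data as a constant sequence. The maps $\pi_{\pm,s}$ are multiplicative, and Lemma 2.1 i), iii) hold, now with $\|B(t)\|\le C|t|$.

Let $F=(F_+,F_-)$ be operator valued functions on $\mathbb R$, exponentially bounded uniformly along the sequence. We call $F$ *balanced* if
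$$d_F^m(z):=F_+^m(z+ib)\,\xi-\xi\,F_-^m(z-ib)\longrightarrow0\qquad\text{for all } m>0,\ z\in\mathbb C.$$
An operator $X$ is identified with the pair $\pi_{\pm,s}(X)$. For a coordinate $R$ in setting (B), $d_R^m$ is understood after multiplication by $h_0^{-1/2}$ on both sides.

If $F_\pm$ extend holomorphically to $|\operatorname{Im}z|\le b$ with exponential bounds, a shift of contour shows that $F$ is balanced whenever
$$F_+(t+ib)\,\xi-\xi\,F_-(t-ib)\longrightarrow0\qquad\text{for all }t\in\mathbb R.\tag{3.1}$$

**Lemma 3.1** (Leibniz rule). *i) Let $X,Y$ be bounded and balanced, with orbits that are norm continuous uniformly along the sequence. Then $XY$ is balanced.*

*ii) If $d_R^{m_0}\to0$ in $L^2(0,1)$ for the coordinates $R$ of particle $j$, then every compact operator of that particle is balanced.*

*Proof.* i) The product of the two smoothed pairs satisfies (3.1), since the left side of (3.1) equals $X_+^m(t+ib)d_Y^m(t)+d_X^m(t)Y_-^m(t-ib)$. As $m\to\infty$ this product converges to $\pi_{\pm,s}(XY)$, uniformly along the sequence and with a common exponential bound.

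ii) The functions $d_R^m(z)$ are holomorphic in $z$ and in $m$ for $|\arg m|<\pi/4$. They are locally bounded uniformly along the sequence, by Proposition 2.2 in case (A). By Vitali's theorem they tend to zero for $m=m_0$ and all $z$. Convolution with a Gaussian extends this to $m<m_0$, and Vitali's theorem extends it to all $m$.

Let $\Gamma_1,\dots,\Gamma_6$ be anticommuting self-adjoint unitaries on $\mathbb C^8$, and let $\mathcal R=\sum_iR_i\otimes\Gamma_i$, summed over the six coordinates. Then $\mathcal R^2-h_0$ is a constant matrix, so $\mathcal R$ is self-adjoint on $D(h_0^{1/2})\otimes\mathbb C^8$ with compact resolvent. The oscillator rotation of the $R_i$ can be transferred to the $\Gamma_i$. Thus $\mathcal R^0(z)=S_z\mathcal RS_z^{-1}$ for an entire one-parameter group of matrices $S_z$.

Put $\mathcal R_\pm(z)=e^{1/m^2}\int g_m(s-z)\pi_{\pm,s}(\mathcal R)\,ds$. For $|y|\le b$, the part of $\mathcal R_\pm(t+iy)$ free of $\varepsilon$ is
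$$\tau_t\big(S_{iy}\mathcal RS_{iy}^{-1}+B_{m,y}\big),\qquad\|B_{m,y}\|\le C_m.$$
For large real $|\lambda|$, the inverses $G_\pm(z)=(\mathcal R_\pm(z)+i\lambda)^{-1}$ are therefore holomorphic and exponentially bounded on the strip. In (B) the inverse means $G_0-\varepsilon G_0\mathcal R_\pm'G_0$, where $G_0$ is the inverse at $\varepsilon=0$ and the coefficient $\mathcal R'_\pm$ of $\varepsilon$ is a bounded form on $D(h_0^{1/2})$. With arguments $t\pm ib$, we have in both settings
$$G_+\xi-\xi G_-=-G_+(\mathcal R_+\xi-\xi\mathcal R_-)G_-\longrightarrow0.$$
So $(G_+,G_-)$ is balanced. On the real axis these inverses are holomorphic in $\lambda$ for $\operatorname{Re}\lambda\neq0$, with locally uniform exponential bounds. By Vitali's theorem the pair is also balanced for $\lambda=\pm1$.

We now let $m\to\infty$, with $\lambda=\pm1$ and $G=(\mathcal R+i\lambda)^{-1}$. For $K=h_0^{-1/2}$,
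$$K\tau_s(R)K-\tau_s(KRK)=(K-\tau_sK)\tau_s(R)K+\tau_s(KR)(K-\tau_sK).$$
Lemma 2.1 then gives $\|KB(s)K\|\to0$ uniformly as $s\to0$. Hence $\|B_{m,0}\|\le C$ and $\|GB_{m,0}G\|\to0$. For $G_m=(\mathcal R+B_{m,0}+i\lambda)^{-1}$ it follows that
$$G_m-G=-GB_{m,0}G\,(1-B_{m,0}G_m)\longrightarrow0$$
uniformly along the sequence. Thus $G$ is balanced in (A).

In (B) we have $\|B_{m,0}\|\to0$. So $G_m\to G$ also as maps into $D(h_0^{1/2})$, and the coefficient of $\varepsilon$ in $G_\pm(s)$ converges weakly to $i[\Theta_\pm(s),\tau_s(G)]$. This suffices for a constant sequence.

By i), the balanced compact operators form a norm closed algebra. It contains the entries of $(\mathcal R\pm i)^{-1}$, which form a self-adjoint set. This set is irreducible, because a projection commuting with it commutes with all coordinates. Hence the algebra contains every compact operator. ∎

**Theorem 3.2** (Discrete spectrum). *For every $n$, all real couplings and every $\beta>0$:*

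*i) $(\mathcal E,\mathcal F)$ is a closed completely Dirichlet form, and its semigroup on $\mathcal K$ is of trace class;*

*ii) its kernel is $\mathbb C\rho^{1/2}$, so that its spectral gap $\lambda(n,\alpha)$ is positive;*

*iii) for fixed $n$, $\lambda(n,\alpha)$ is bounded away from zero on bounded sets of couplings.*

*Proof.* i) By Proposition 2.2 and (2.5), $\mathcal E+1$ is equivalent to the form of the oscillator $\sum_j\Lambda_j^2$. This gives closedness and, by the min-max principle, the trace class property. Markovianity is Lemma 7.1.

ii) Let $\mathcal E[\xi]=0$ and apply Lemma 3.1 to the constant sequence. Compact one-particle operators are balanced. So are their products, and hence all compact operators on $\mathcal H$. For the matrix units $e_{pq}$ of an eigenbasis of $H$ this reads $\rho_p^{1/2}e_{pq}\xi=\rho_q^{1/2}\xi e_{pq}$, which forces $\xi\in\mathbb C\rho^{1/2}$.

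iii) Suppose $\alpha'\to\alpha$ and $\lambda(n,\alpha')\to0$. By Proposition 2.2, the first two eigenvectors converge along a subsequence to orthonormal vectors of $\mathcal F$. The unitary groups converge strongly, so the images of these eigenvectors under $D_R(t)$ converge weakly. By Fatou's lemma both limits have zero energy, contradicting ii). ∎

## 4. Hartree states and condensation

For a bounded real potential $U$, let $\gamma$ be the Gibbs state of $h=h_0+U$, let $\varrho$ be its density, and let $\phi=\gamma^{1/2}$. Let $E_p$ and $\phi_p$ be the eigenvalues of $h$ and $\phi$, and $e_{pq}$ the corresponding matrix units.

**Lemma 4.1.** *There are potentials $U_1,\dots,U_n$ with $U_j=\sum_k\alpha_{jk}\,w*\varrho_k$ and $\|U_j\|_\infty+\|\nabla U_j\|_\infty\le C$.*

*Proof.* Consider the $n$-tuples of states with $\operatorname{Tr}h_0\gamma_k\le E$, a convex set that is compact in trace norm. By Hardy's inequality the associated potentials are bounded and Lipschitz, and depend continuously on the states in the supremum norm. They also satisfy $\pm U_j\le\frac12h_0+C$, with $C$ independent of $E$. By the min-max principle, their Gibbs states have $h_0$-energy bounded independently of $E$. For large $E$, Schauder's theorem gives a fixed point. ∎

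Let $\mathcal U$ be the set of real potentials obeying the bound of Lemma 4.1. Uniformly on $\mathcal U$, the graph norms of $h$ and $h_0$ are equivalent. Hence $\|\Lambda^2\phi\|+\|\varrho\|_\infty\le C$, and for each $p$ the $p$-th eigenfunction is bounded in $D(h_0)\subset L^\infty$. Moreover, the group generated by $L_j=h_j^+-h_j^-$ is uniformly bounded on $D(\Lambda)$ and on $D(\Lambda^2)$. Set
$$\tilde w_{jk}=w_{jk}-(w*\varrho_k)(x_j)-(w*\varrho_j)(x_k)+\int\varrho_j\,(w*\varrho_k),\qquad W_j=\sum_k\alpha_{jk}\tilde w_{jk}.$$
Up to a constant, $H=\sum_jh_j+\frac12\sum_jW_j$. Let $P_j$ be the projection onto $\phi_j$ in the $j$-th factor of $\mathcal K$, and put
$$Q_j=1-P_j,\qquad\mathcal N=\sum_jQ_j,\qquad N_\xi=\langle\xi,(\mathcal N+1)\xi\rangle.$$

A sequence of systems is *admissible* if $n\to\infty$ and $\alpha\ge-\delta_n$ as a matrix, with $0\le\delta_n\to0$. Since $\|\alpha\|\le\kappa$, we then have eventually
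$$\alpha\ge\kappa^{-1}\alpha^2-2\delta_n.\tag{4.1}$$

**Proposition 4.2** (Condensation). *Along an admissible sequence, let $\xi\in\mathcal F$ be unit vectors with $\sum_j\mathcal E_j[\xi]=o(n)$. Then $N_\xi=o(n)$.*

*Proof.* Outside a set of $o(n)$ indices, $\mathcal E_j[\xi]\to0$ uniformly. Call the indices outside this set good. By Proposition 2.2, $\|\Lambda_j\xi\|\le C$ for good $j$, and the sum of $\|\Lambda_j\xi\|^2$ over the other indices is $o(n)$. The same holds for $\xi_s$, locally uniformly in $s$.

*Step 1. For every $T$ and every choice of good indices,*
$$\limsup\int_{-T}^T\langle\xi_s,W_j\xi_s\rangle\,ds\le0.\tag{4.2}$$
The argument is a version of the energy–entropy balance inequality (see [BR, Theorem 5.3.15]). We pass to subsequences freely. Let $X=e_{pq}$ act on particle $j$, and let $\omega=E_p-E_q$. These operators range over a norm compact set of compact operators, so $X$ and $X^*$ are balanced by Lemma 3.1.

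Write $X(z)=X^m(z)$, $X^\dagger(z)=X(\bar z)^*$ and $\langle Y\rangle=\langle\xi,Y\xi\rangle$. Using the balance of $X$ and then that of $X^*$, for bounded $Y$ we get
$$\langle YX(z)\rangle=\langle\xi X^\dagger(\bar z+2ib),Y\xi\rangle+o(1)=\langle X(z-i\beta)Y\rangle+o(1).$$
The same holds with $X^\dagger$ in place of $X$. So the entire function $\Gamma(z,z')=\lim\langle X^\dagger(z)X(z')\rangle$ is invariant under the simultaneous shift of both variables by $i\beta$. It is bounded on horizontal strips, hence depends only on $z'-z$ by Liouville's theorem.

By Bochner's theorem, $\Gamma(z,z')=\int e^{i\nu(z'-z)}d\mu(\nu)$ with $\mu\ge0$. Integrating the inequality $\beta(\nu-\omega)-1+e^{-\beta(\nu-\omega)}\ge0$, we obtain for real $t$
$$\lim\big\langle\beta X^\dagger(t)\big([H,X(t)]-\omega X(t)\big)-X^\dagger(t)X(t)+e^{\beta\omega}X(t)X^\dagger(t)\big\rangle\ge0.$$
The operator $[H,X]-\omega X=[W_j,X]$ is uniformly bounded. After integration over $|t|\le T$, removing the smoothing therefore costs $O(1/m)$. Letting $m\to\infty$ gives
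$$\liminf\operatorname{Re}\int_{-T}^T\big\langle\xi_s,\big(\beta X^*[W_j,X]-e_{qq}+\phi_q^2\phi_p^{-2}e_{pp}\big)\xi_s\big\rangle\,ds\ge0.$$

Multiply by $\phi_p^2$ and sum over $p,q\le r$. The last two terms cancel. The first gives
$$\beta\sum_{q\le r}e_{qq}\sum_{p\le r}\phi_p^2\big((W_j)_{pp}-W_j\big),$$
where $(W_j)_{pp}$ is a partial matrix element in particle $j$. We have $\sum_p\phi_p^2(W_j)_{pp}=0$, $\|(W_j)_{pp}\|\le C(1+|E_p|)$ and $\|W_j\xi_s\|\le C\|\Lambda_j\xi_s\|$. Letting $r\to\infty$ proves (4.2).

*Step 2. The fluctuating field is small.* Write $w(x)=\int e^{iyx}\hat w(y)\,dy$, where $\hat w=(2\pi^2|y|^2)^{-1}$. Let $w^r$ be the part with $|y|\le r$, so that $\|w-w^r\|_2\to0$. Define $W_j^r$ by replacing $w$ with $w^r$ in $W_j$, and put
$$\zeta_k(y)=e^{iyx_k}-\int e^{iyx}\varrho_k(x)\,dx,\qquad F_j(y)=\sum_k\alpha_{jk}\zeta_k(y).$$
Then $W_j^r=\int_{|y|\le r}\bar\zeta_jF_j\,\hat w\,dy$, and (4.1) yields
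$$\sum_jW_j^r\ge\int_{|y|\le r}\Big(\kappa^{-1}\sum_j|F_j|^2-8n\delta_n\Big)\hat w\,dy.$$
By Sobolev's inequality,
$$|\langle\xi_s,(W_j-W_j^r)\xi_s\rangle|\le C\|w-w^r\|_2\|\Lambda_j\xi_s\|^2.$$
Sum (4.2) over the good indices; the others contribute $o(n)$. Let $n\to\infty$ and then $r\to\infty$. For all $T,r_0$ we obtain
$$\frac1n\sum_j\int_{-T}^T\int_{|y|\le r_0}\|F_j(y)\xi_s\|^2\,\hat w\,dy\,ds\longrightarrow0.\tag{4.3}$$
Applying the argument to $\xi^*$ gives the same with $\xi_sF_j(y)$.

*Step 3.* Suppose that $\|Q_j\xi\|\ge\eta>0$ for a positive fraction of the indices. By a diagonal argument, choose among them good indices for which the integrals in (4.3), on the left and on the right, tend to zero for all $T,r_0$.

The operator $F_j$ commutes with $X=e_{pq}$, and $\|[W_j-W_j^r,X]\|\le C_{pq}\|w-w^r\|_2$. Duhamel's formula then shows that $(\tau_t(X)-e^{i\omega t}X)^\pm\xi\to0$. Since $X$ is balanced,
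$$\phi_pe_{pq}\xi-\phi_q\xi e_{pq}\longrightarrow0.$$
So the blocks of $\xi$ in particle $j$ satisfy $\xi_{pq}-\delta_{pq}\phi_p\xi_{11}/\phi_1\to0$. Together with $\|\Lambda_j\xi\|\le C$ this gives $Q_j\xi\to0$, a contradiction. ∎

Unit vectors $\xi\in\mathcal F$ along an admissible sequence are called *slow* if $\mathcal E[\xi]=o(N_\xi)$.

**Corollary 4.3.** *Slow vectors satisfy $\|(\mathcal N+1)\xi\|^2=o(nN_\xi)$.*

*Proof.* Fix $\delta>0$. Let $Y=\chi(\mathcal N/n)$, where $\chi:[0,1]\to[0,1]$ is Lipschitz, vanishes on $[0,\delta/2]$ and equals one on $[\delta,1]$. Lemma 2.1 ii) applies with $\eta=C_\delta/n$. Also $\|[R^\pm,Y]\|\le C_\delta/n$, because $[R^\pm,Q_j]$ is bounded. Hence
$$\sum_j\mathcal E_j[Y\xi]\le C\mathcal E[\xi]+C_\delta/n=o(N_\xi).$$
If $n\|Y\xi\|^2\ge cN_\xi$ along a subsequence, the vectors $Y\xi/\|Y\xi\|$ contradict Proposition 4.2. So $n\|Y\xi\|^2=o(N_\xi)$. The claim follows from
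$$\|(\mathcal N+1)\xi\|^2\le(\delta n+1)N_\xi+(n+1)^2\|Y\xi\|^2.\qquad∎$$

## 5. Linearization of the Dirichlet form

### 5.1. Counting excitations

Put $\mathcal M=((\mathcal N+1)/n)^{1/2}$. We write $T=O(\mathcal M^p)$ if $\|\mathcal M^qT\mathcal M^{-q-p}\|\le C_q$ for every integer $q$. These classes are stable under adjoints, and orders add under products. In this section constants may grow exponentially in the time variables. This is harmless, since time is eventually integrated against a Gaussian.

Let $v_{jk}=\tilde w_{jk}^+-\tilde w_{jk}^-$ and $\mathbb W_j=\sum_k\alpha_{jk}v_{jk}$. Then $P_kv_{jk}P_k=0$ and $\|v_{jk}\Lambda_j^{-1}\|\le C$. For an operator $K$ on the $j$-th factor of $\mathcal K$, put $K(t)=e^{itL_j}Ke^{-itL_j}$. Call $K$ *regular* if $\Lambda K$ and $\Lambda K^*$ are bounded. The following estimates are of the kind used in [RS].

**Lemma 5.1.** *i) Let $T_k$, for $k\ne j$, be contractions acting on the factors $j,k$, with $P_kT_kP_k=0$. Then $\sum_k\alpha_{jk}T_k=O(\mathcal M)$ and $\sum_k\alpha_{jk}Q_kT_kQ_k=O(\mathcal M^2)$.*

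*ii) $e^{itL}=O(1)$.*

*iii) If $K$ is regular, then*
$$\tau_t(K)=K(t)+i\int_0^t\tau_s\big([\mathbb W_j,K(t-s)]\big)\,ds=K(t)+O(\mathcal M).$$

*Proof.* i) All the sums change $\mathcal N$ by at most two. For the terms $P_kT_kQ_k$ use $n^{-1}\sum_k\|Q_k\psi\|\le\|\mathcal M\psi\|$, and for $Q_kT_kP_k$ take adjoints. For $Q_kT_kQ_k$ use $n^{-1}\sum_k\|Q_k\psi'\|\|Q_k\psi\|\le\|\mathcal M\psi'\|\|\mathcal M\psi\|$.

ii) The part of $L$ that increases $\mathcal N$ is
$$T=\sum_{j\ne k}\alpha_{jk}Q_jQ_kv_{jk}\big(Q_j+\tfrac12P_j\big)P_k.$$
It increases $\mathcal N$ by one or two, and each of these two parts has matrix elements bounded by $C\|\mathcal N\psi'\|\|\psi\|$. Hence $\|[L,\mathcal M^q]\psi\|\le C_q\|\mathcal M^q\psi\|$, and Grönwall's lemma applies.

iii) This is Duhamel's formula for $L$ and $L-\mathbb W_j$, combined with i) and ii). ∎

**Lemma 5.2** (Tightness). *There is a function $\eta(r)$, independent of $n,\alpha$ and tending to zero as $r\to\infty$, such that*
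$$\sum_j\|1_{\Lambda_j>r}Q_j\xi\|^2\le C\mathcal E[\xi]+\eta(r)N_\xi,\qquad\xi\in\mathcal F.$$

*Proof.* Let $\theta=(\Lambda_j+r)^{-1}$. For $t\in[0,1]$ we have $\|[D_R(t),\theta]\|\le C/r$, by Lemma 2.1 i) and because ladder operators shift $\Lambda_j^2$ by $\pm2$. Proposition 2.2, applied to $\theta Q_j\xi$, gives
$$\|1_{\Lambda_j>r}Q_j\xi\|^2\le C\mathcal E_j[\xi]+Cr^{-2}\|Q_j\xi\|^2+C\sum_R\int_0^1\|\theta D_R(t)P_j\xi\|^2dt.$$
The operator $D_R(t)P_j$ would vanish if $L$ were replaced by $L_j$. For $K=R^\pm$, the effect of this replacement is
$$(\tau_t(K)-K(t))P_j=\big(\tau_t(KP_j)-(KP_j)(t)\big)-i\int_0^t\tau_t(K)e^{isL}[\mathbb W_j,P_j]e^{-isL}ds.$$
The first term is $O(\mathcal M)$, since $KP_j$ is regular, and $\|\theta\|\le1/r$. For the integral we use
$$\|\theta\tau_t(K)\|\le C,\qquad\|\theta\tau_t(K)e^{isL}1_{\Lambda_j\le\sqrt r}\|\le Cr^{-1/2}.$$
Finally, $\|1_{\Lambda_j>\sqrt r}[v_{jk},P_j]\|\to0$ uniformly. To see this, split $w$ into a part with small $L^2$ norm, controlled by $\|\varrho_j\|_\infty$, and a bounded Lipschitz part, which preserves $D(\Lambda)$.

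By Lemma 5.1 i), $\|\theta D_R(t)P_j\xi\|\le o_r(1)\|\mathcal M\xi\|$. Summing over $j$ completes the proof. ∎

### 5.2. The linearized Hartree flow

Let $\mathfrak u=\bigoplus_jQ_j\mathfrak k$. For $u\in\mathfrak u$, let $\varrho_\pm(u_k)$ be the left and right marginals of the kernel $2\operatorname{Re}(\bar\phi_ku_k)$. They have integral zero, and norm at most $C\|u_k\|$ in $L^1\cap L^2$. Define
$$V_{j,\pm}(u)=\sum_k\alpha_{jk}\,w*\varrho_\pm(u_k)-\text{const},$$
with the constant chosen so that $\int V_{j,\pm}\varrho_j=0$. On $\mathfrak k$ put $\mathsf V_j(u)\zeta=V_{j,+}\zeta-\zeta V_{j,-}$. In terms of partial matrix elements,
$$\mathsf V_j(u)=\sum_k\alpha_{jk}\big(\langle\phi_k|v_{jk}|u_k\rangle+\langle u_k|v_{jk}|\phi_k\rangle\big).$$

The real linear flow $u\mapsto u(s)$ is defined by
$$u_j(s)=e^{-isL_j}\big(u_j-i\Theta_j(s)\phi_j\big),\qquad\Theta_j(s)=\int_0^se^{itL_j}\mathsf V_j(u(t))e^{-itL_j}dt.\tag{5.1}$$
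By Grönwall's lemma there is a constant $C_0$ such that
$$\|V_{j,\pm}(u(s))\|_\infty+\|\nabla V_{j,\pm}(u(s))\|_2\le C_0e^{C_0|s|}\,\frac1n\sum_k\|u_k\|.\tag{5.2}$$
For $K$ acting on the $j$-th factor, put
$$\delta K(s)u=K(s)u_j+i[\Theta_j(s),K(s)]\phi_j.$$
Let $\iota=(e,R,t)$, where $e\in D(\Lambda^2)$, $R$ is one of the six coordinates and $0<t<1$. Define
$$G_{j,\iota}(u)=\sum_\pm\pm\int_0^tdt'\int_{\mathbb R} g_{m_0}(s-t'\mp ib)\,\langle e,\delta R^\pm(s)u\rangle\,ds.\tag{5.3}$$
This is a bounded complex linear functional of $u_j$, plus a real linear functional bounded by $C_\iota n^{-1}\sum_k\|u_k\|$.

Let $A_j(e)=|\phi_j\rangle\langle e|$ act on the $j$-th factor. Every bounded real linear map $F:\mathfrak u\to\mathbb C$ can be written uniquely as $F(u)=\langle f,u\rangle+\langle u,f'\rangle$. Its *quantization* is
$$\widehat F=\sum_k\big(A_k(f_k)+A_k(f_k')^*\big).$$
If $|F(u)|\le n^{-1}\sum_k\|u_k\|$, then $\|f_k\|,\|f_k'\|\le1/n$ and $\widehat F=O(\mathcal M)$.

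**Proposition 5.3** (Linearization). *For slow vectors and every $\iota$, $\sum_j\|\widehat G_{j,\iota}\xi\|^2=o(N_\xi)$.*

*Proof.* Write $\mathrm{Err}_j$ for operators of the form $O(\mathcal M)Q_j+O(\mathcal M^2)$. This class is stable under $\tau_s$, since $\tau_s(Q_j)=Q_j+O(\mathcal M)$. Moreover $n^{-1}\sum_j\mathrm{Err}_j=O(\mathcal M^2)$, and Corollary 4.3 gives
$$\sum_j\|\mathrm{Err}_j\,\xi\|^2\le Cn^{-1}\|(\mathcal N+1)\xi\|^2=o(N_\xi).\tag{5.4}$$

Put $|F|_*=n\max_k(\|\Lambda f_k\|+\|\Lambda f_k'\|)$. For $e,e'\in D(\Lambda)$, the partial matrix element $\langle e|v_{jk}|e'\rangle$ in the $j$-th factor is a bounded Lipschitz function of the $k$-th variables, by Hardy's inequality. Lemma 5.1 i) therefore gives
$$\langle e|\mathbb W_j|e'\rangle=\widehat F+O(\mathcal M^2),\qquad F(u)=\langle e,\mathsf V_j(u)e'\rangle,\qquad|F|_*\le C\|\Lambda e\|\|\Lambda e'\|.\tag{5.5}$$

We first claim that, with $F_t(u)=F(u(t))$,
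$$\tau_t(\widehat F)-\widehat{F_t}=|F|_*\,O(\mathcal M^2).\tag{5.6}$$
For $e\perp\phi_j$ we have $A_j(e)=A_j(e)Q_j$, and hence
$$[\mathbb W_j,A_j(e)]=-\langle e|\mathbb W_j|\phi_j\rangle+\mathrm{Err}_j.$$
Insert this and (5.5) into Lemma 5.1 iii), sum over the terms of $\widehat F$, and compare with (5.1). The left side $\Delta_t(F)$ of (5.6) then satisfies
$$\Delta_t(F)=\int_0^t\Delta_s(F^{(t-s)})\,ds+|F|_*\,O(\mathcal M^2),$$
for certain functionals with $|F^{(t-s)}|_*\le C|F|_*$ uniformly in time. Grönwall's lemma proves (5.6).

Now let $K$ be regular and $e_s=e^{-isL_j}e$. Since $\tau_{-s}(A_j(e))=A_j(e_s)+O(\mathcal M)$, Lemma 5.1 iii) gives
$$A_j(e)\tau_t(K)=A_j(e)K(t)+i\int_0^t\tau_s\big(A_j(e_s)[\mathbb W_j,K(t-s)]\big)\,ds+O(\mathcal M^2).$$
The operator under $\tau_s$ equals $\langle e_s|[\mathbb W_j,K(t-s)]|\phi_j\rangle+\mathrm{Err}_j$. By (5.5) and (5.6),
$$A_j(e)\tau_t(K)=\langle e,K(t)\phi_j\rangle P_j+\widehat F+\mathrm{Err}_j,\qquad F(u)=\langle e,\delta K(t)u\rangle.\tag{5.7}$$

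Apply (5.7) to the regular operator $K=R^\pm(P_j+1_{\Lambda_j\le r}Q_j)$. The remainder is $K'=R^\pm1_{\Lambda_j>r}Q_j$, and $K'\phi_j=0$. On one hand,
$$\|A_j(e)\tau_t(K')\xi\|\le C\|1_{\Lambda_j>r}Q_j\xi_t\|,$$
which is controlled by Lemma 5.2 applied to $\xi_t$. On the other hand, $\langle e,\delta K'(t)u\rangle=\langle e',u_j-i\Theta_j(t)\phi_j\rangle$ with $\|e'\|\le C/r$. The quantization of this functional, applied to $\xi$, has norm at most $Cr^{-1}(\|Q_j\xi\|+\|\mathcal M\xi\|)$.

Finally, form the combination of (5.7) prescribed by (5.3). The terms proportional to $P_j$ cancel, because $\phi_j^2$ is the Gibbs state of $h_j$. Using (5.4), we get
$$\sum_j\Big\|\widehat G_{j,\iota}\xi-A_j(e)\int_0^tD_R(t')\xi\,dt'\Big\|^2\le\big(C_\iota(\eta(r)+r^{-2})+o(1)\big)N_\xi.$$
Since $\sum_j\mathcal E_j[\xi]=o(N_\xi)$ and $r$ is arbitrary, the proposition follows. ∎

## 6. Nondegeneracy and the uniform spectral gap

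We first consider one particle in a prescribed field. A *triple* $(U,u,V)$ consists of $U\in\mathcal U$, a vector $u\perp\phi$ in $\mathfrak k$, and real measurable functions $V_\pm(s,x)$ with $\int V_\pm(s)\varrho=0$ and
$$\|V\|:=\operatorname*{ess\,sup}_{s,\pm}\,e^{-C_0|s|}\big(\|V_\pm(s)\|_\infty+\|\nabla V_\pm(s)\|_2\big)<\infty.$$
Formulas (5.1) and (5.3), with this field, define $u(s)$ and $G_\iota$ for a triple. Here $\Theta\zeta=\Theta_+\zeta-\zeta\Theta_-$, where $\Theta_\pm(s)=\int_0^se^{ith}V_\pm(t)e^{-ith}dt$.

Let $Z=\frac{2\pi}\beta\mathbb Z\cap[-C_0,C_0]$. Choose real functions $\theta_\nu\in C_c(\mathbb R)$ with $\int\theta_\nu(s)e^{\nu's}ds=\delta_{\nu\nu'}$ for $\nu,\nu'\in Z$, and put
$$u^\nu=\int\theta_\nu(s)u(s)\,ds,\qquad V^\nu=\int\theta_\nu(s)V_+(s)\,ds.$$

**Lemma 6.1.** *Suppose that all $G_\iota$ vanish on a triple. Then $\operatorname{Re}\langle V^\nu\phi,u^\nu\rangle\le0$ for every $\nu\in Z$. If moreover all $V^\nu$ vanish, then $u=0$.*

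*Proof.* The hypothesis is that of Lemma 3.1 ii) in setting (B), so every $e_{pq}$ is balanced. Let $\omega=E_p-E_q$, so that $\phi_p=e^{-2b\omega}\phi_q$. We use the identity
$$(e^{i\omega\cdot}F)^m(z)=e^{i\omega z-\omega^2/4m^2}F^m(z+i\omega/2m^2).\tag{6.1}$$
After a translation of $z$, the coefficient of $\varepsilon$ in the balance relation becomes $\phi_pe_{pq}y=\phi_q\,y\,e_{pq}$, where
$$y=u-i\Theta_+^m(z+ib)\phi+i\phi\,\Theta_-^m(z-ib).$$
Hence $y\in\mathbb C\phi$. Since $y\perp\phi$, we have $y=0$ for all $m,z$.

Differentiate in $z$ and use (6.1) again on each matrix element. This gives $V_+^m(z+ib)=V_-^m(z-ib)$. Taking adjoints gives $V_+^m(z-ib)=V_-^m(z+ib)$. So $V_+^m$ is entire, has period $i\beta$, and is $O(e^{C_0|\operatorname{Re}z|})$. It is therefore a combination of the functions $e^{\nu z}$ with $\nu\in Z$, and so is $V_-^m$. Letting $m\to\infty$,
$$V_+(s)=\sum_{\nu\in Z}e^{\nu s}V^\nu\qquad\text{for almost every }s.$$

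The matrix elements of $\Theta_\pm$ are now entire of exponential type, so we may let $m\to\infty$ in the relation $y=0$. Taking $z=s+ib$ and inserting the result into (5.1),
$$u(s)_{pq}=-\phi_q\int_0^{\beta/2}e^{-\omega t}\,V_+(s+it)_{pq}\,dt.$$
This proves the second assertion. Extracting the coefficient of $e^{\nu s}$ and symmetrizing in $p,q$, we also find
$$2\operatorname{Re}\langle V^\nu\phi,u^\nu\rangle=-\sum_{p,q}|V^\nu_{pq}|^2\phi_q^2\int_0^\beta e^{-\omega t}\cos(\nu t)\,dt.$$
The integral equals $\omega(1-e^{-\beta\omega})/(\omega^2+\nu^2)$, or $\beta$ if $\omega=\nu=0$. In either case it is nonnegative. ∎

**Proposition 6.2** (Nondegeneracy). *For every $r$ there are a finite set $I$ and a constant $C_r$ such that, eventually along any admissible sequence,*
$$q_r(u):=\sum_j\|1_{\Lambda>r}u_j\|^2+C_r\sum_j\sum_{\iota\in I}|G_{j,\iota}(u)|^2\ge\tfrac12\|u\|^2,\qquad u\in\mathfrak u.$$

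*Proof.* Let $(f,f')_w=\int f\,(w*f')$ be the Coulomb inner product. By Sobolev's inequality, $\int|w*f|^2\varrho_j\le C(f,f)_w$. With (4.1), this gives a constant $c_1>0$ such that
$$\sum_j2\operatorname{Re}\langle V_{j,+}(u)\phi_j,u_j\rangle=\sum_{j,k}\alpha_{jk}\big(\varrho_+(u_j),\varrho_+(u_k)\big)_w\ge c_1\sum_j\|V_{j,+}(u)\phi_j\|^2-C\delta_n\|u\|^2.\tag{6.2}$$
For a triple, put
$$S=\sum_{\nu\in Z}\big(2\operatorname{Re}\langle V^\nu\phi,u^\nu\rangle-c_1\|V^\nu\phi\|^2\big).$$
Each $u\in\mathfrak u$ determines triples $(U_j,u_j,V_j)$, with $V_j(s)=V_{j,\pm}(u(s))$. Applying (6.2) to $\int\theta_\nu(s)u(s)\,ds$, and using (5.2), we get
$$\sum_jS_j\ge-C\delta_n\|u\|^2,\qquad\sum_j\|V_j\|^2\le C\|u\|^2.\tag{6.3}$$

The triples with $\|u\|,\|V\|\le1$ form a compact space, for locally uniform convergence of $U$, weak convergence of $u$ and convergence of $V$ in distributions. On this space $\phi$ and $e^{it(h^+-h^-)}e$ are continuous in $D(\Lambda)$, being continuous in $\mathfrak k$ and bounded in $D(\Lambda^2)$. The quantities $\Theta_\pm(s)$ and $u^\nu$ are weakly continuous, and $V^\nu\phi$ is norm continuous by Rellich's theorem. Hence $G_\iota$, $S$ and $\|1_{\Lambda\le r}u\|^2$ are continuous.

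Fix $\delta>0$. On the compact set where all $G_\iota$ vanish, Lemma 6.1 gives $S\le0$, with equality only if $u=0$. So there is $C'>0$ such that $\|1_{\Lambda\le r}u\|^2+C'S<\delta$ on that set. The compact set where this inequality fails is covered by finitely many sets $\{G_\iota\neq0\}$. By homogeneity, all triples satisfy
$$\|1_{\Lambda\le r}u\|^2+C'S\le\delta\big(\|u\|^2+\|V\|^2\big)+C_r\sum_{\iota\in I}|G_\iota|^2.$$
Sum over $j$ and use (6.3). It suffices to choose first $\delta$ and then $\delta_n$ small. ∎

**Theorem 6.3** (Uniform spectral gap). *For all $\beta,\kappa,m_0>0$ there are $\lambda_0,\delta_0>0$ with the following property. For every $n$ and all couplings such that $|\alpha_{jk}|\le\kappa/n$ and $\alpha\ge-\delta_0$ as a matrix,*
$$\mathcal E[\xi]\ge\lambda_0\big(\|\xi\|^2-|\langle\rho^{1/2},\xi\rangle|^2\big),\qquad\xi\in\mathcal F.$$

*Proof.* Otherwise there is a sequence of systems with $\alpha\ge-o(1)$ and $\lambda(n,\alpha)\to0$. By Theorem 3.2 iii), $n\to\infty$, so the sequence is admissible. Let $\mathcal V$ be the span of the first two eigenvectors of $\mathcal E$. Every choice of unit vectors in $\mathcal V$ is slow.

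Embed $\mathcal K=\bigotimes_j(\mathbb C\phi_j\oplus Q_j\mathfrak k)$ in the bosonic Fock space over $\mathfrak u$, as the vectors with at most one particle in each summand. Then $\mathcal N$ is the number operator. Let $\mathsf a,\mathsf a^*$ be the annihilation and creation operators. Writing $G_{j,\iota}(u)=\langle f_{j,\iota},u\rangle+\langle u,f'_{j,\iota}\rangle$, put
$$\Psi_{j,\iota}=\mathsf a(f_{j,\iota})+\mathsf a^*(f'_{j,\iota}),\qquad
\mathbb H_r=d\Gamma\Big(\bigoplus_jQ_j1_{\Lambda>r}Q_j\Big)+C_r\sum_j\sum_{\iota\in I}\Psi_{j,\iota}^*\Psi_{j,\iota}\ge0.$$
The vector $(\Psi_{j,\iota}-\widehat G_{j,\iota})\xi$ consists of mutually orthogonal terms, each with one doubly occupied summand. The components of $f'_{j,\iota}$ have norm at most $C_\iota/n$, so this vector has squared norm at most $2C_\iota^2n^{-2}N_\xi$. Lemma 5.2 and Proposition 5.3 now give, uniformly for unit vectors of $\mathcal V$,
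$$\langle\xi,\mathbb H_r\xi\rangle\le\big(\eta(r)+o(1)\big)N_\xi.\tag{6.4}$$

The operator $\mathbb H_r$ is the normally ordered quantization of $q_r$, plus a nonnegative constant. Its pairing kernel is bounded in Hilbert–Schmidt norm uniformly in $n$, because $\sum|f_{j,\iota}\rangle\langle f_{j,\iota}|$ and $\sum\|f'_{j,\iota}\|^2$ are uniformly bounded. Apply Proposition 6.2 and Lemma 7.2 to $q_r$ and to $q_r-\frac14\|\cdot\|^2$. Eventually, $\mathbb H_r$ has a simple ground state with gap at least $\frac12$, and
$$\mathbb H_r\ge\tfrac14\mathcal N-C_r'.$$

Choose first $r$ with $\eta(r)\le\frac18$. The last bound and (6.4) show that $N_\xi\le N_*$ for all unit vectors of $\mathcal V$, with $N_*$ independent of $n$. Choose next $r$ with $\eta(r)N_*\le\frac18$. Then the form of $\mathbb H_r$ is eventually at most $\frac14$ on the unit sphere of the two-dimensional space $\mathcal V$. This is impossible for a nonnegative operator with a simple ground state and gap at least $\frac12$. ∎

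**Example.** 1) Let $\alpha_{jk}=q_jq_k/n$ for $j\neq k$, with real charges satisfying $q_j^2\le\kappa$. Then $\alpha\ge-\kappa/n$. Theorem 6.3 applies for $n\ge\kappa/\delta_0$, and Theorem 3.2 iii) covers the remaining values of $n$. So the gap has a positive lower bound depending only on $\beta,\kappa,m_0$. This includes the one-component plasma and neutral mixtures, at any coupling strength.

2) Couplings with arbitrary signs are covered if $|\alpha_{jk}|\le\min(\kappa,\delta_0)/n$.

**Remark 6.4.** Let $\Phi_t$ be the semigroup induced on states. Hölder's inequality gives
$$\|\Phi_t(\sigma)-\rho\|_1\le e^{-\lambda_0t}\|\rho^{-1/4}\sigma\rho^{-1/4}\|_2.$$
Hence, for fixed $E$, a state supported in $\{H\le En\}$ is within $\epsilon$ of equilibrium after a time $O(n+\log(1/\epsilon))$. We make no claim on circuit complexity, since the implementation in [BRS2] uses the truncated Hamiltonian.

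## 7. Appendix

### 7.1. Markovianity

**Lemma 7.1.** *The closed form $(\mathcal E,\mathcal F)$ is completely Dirichlet with respect to $\rho^{1/2}$.*

*Proof.* The form is real and vanishes on $\rho^{1/2}$. By [Ci] it suffices to check that, for self-adjoint $\xi\in\mathcal F$, the positive and negative parts $\xi_\pm$ belong to $\mathcal F$ and satisfy $\mathcal E(\xi_+,\xi_-)\le0$. They belong to $\mathcal F$ because they are self-adjoint and obtained from $\pm\xi$ by right multiplication with projections.

We use a contour argument of the kind found in [Pa]. The function $\varphi(z)=\operatorname{Tr}\big(\xi_+R^{m_0}(z)\xi_-R^{m_0}(z)\big)$ is entire, grows polynomially on strips, and satisfies $\varphi(0)\ge0$. Since $\xi_+\xi_-=0$,
$$\langle D_R(t)\xi_+,D_R(t)\xi_-\rangle=-\varphi(t+ib)-\varphi(t-ib).$$
The weight defining $\mathcal E$ is the Poisson kernel at $0$ of the strip $|\operatorname{Im}z|<b$. So $R$ contributes $-\varphi(0)\le0$. The same proof applies to matrix amplifications. ∎

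### 7.2. Quadratic Hamiltonians

**Lemma 7.2.** *Let $\mathsf h$ be bounded and self-adjoint, and let $\mathsf k$ be a symmetric Hilbert–Schmidt bilinear form. Suppose that, for some $c>0$,*
$$q(u)=\langle u,\mathsf hu\rangle+\operatorname{Re}\mathsf k(u,u)\ge c\|u\|^2.$$
*Then the normally ordered quantization of $q$ is bounded below by $-\|\mathsf k\|_2^2/2c$, and it has a simple ground state with gap at least $c$.*

*Proof.* Varying the phase of $u$ gives $|\mathsf k(u,u)|\le\langle u,(\mathsf h-c)u\rangle$. Thus $\mathsf h^{-1/2}\mathsf k\mathsf h^{-1/2}$ is Hilbert–Schmidt with operator norm less than one. By [NNS, Theorems 1 and 2], the quantization is then unitarily equivalent to $E+d\Gamma(\omega)$, with $\omega>0$ and $E\ge-\frac12\|\mathsf k\mathsf h^{-1/2}\|_2^2$.

The diagonalizing Bogoliubov transformation makes $\omega\oplus(-\bar\omega)$ similar to $\mathcal A\,(1\oplus-1)$, where $\mathcal A\ge c$ is the block operator of $q$. The inverse of this product has norm at most $1/c$, so $\omega\ge c$. ∎
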